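\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Claim1}{Claim 1}
\newtheorem*{Claim2}{Claim 2}

\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title{Dominating reals and Gowers's Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\begin{center} Gowers's Ramsey theorem for projective sets has exactly the consistency strength of an inaccessible cardinal. \end{center}
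\end{abstract}

\maketitle

\section{Introduction}
Let \(X\) be a Banach space with a basis, and let \(\sigma\) be a set of normalized block sequences that has a member in every block subspace. Can we build a member of \(\sigma\), up to a small error, if an opponent chooses the subspace from which each successive vector must come? Gowers \cite{Gowers} showed that for analytic \(\sigma\) we can, after passing to a block subspace. This is the theorem behind his dichotomy for Banach spaces. The sets that obey it are called \textit{weakly Ramsey} (Definition \ref{RamseyDef}). What is the consistency strength of the statement that every projective set is weakly Ramsey?

For \(\bSigma^1_2\) sets no large cardinal is needed, since Martin's Axiom with \(\neg\)CH is enough \cite{BLA1, Rosendal}. For all projective sets, Bagaria and L\'opez-Abad \cite{BLA2} used the L\'evy collapse of a Mahlo cardinal.

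Rosendal \cite{Rosendal} found an exact form of Gowers's theorem for vector spaces over countable fields, and the sets that obey it are called \textit{strategically Ramsey}. Smythe \cite{Smythe} deduced from a supercompact cardinal that every set in \(L(\mathbb{R})\) has this property. An inaccessible is known to suffice for topological Ramsey spaces \cite{Mathias, Yung}, but those have a pigeonhole principle, which Gowers's setting lacks.

For the weak Ramsey property of projective sets, we know of no earlier lower bound, and of no earlier upper bound below a Mahlo cardinal. We prove matching bounds.

\begin{Theorem} \label{lower}
Assume ZF + DC. Let \(X\) be a Banach space with a basis, and suppose \(X\) is not \(c_0\)-saturated. If every \(\bPi^1_2\) set of normalized block sequences in \(X\) is weakly Ramsey, then \(\omega_1^{L[a]} < \omega_1\) for every real \(a\). The same conclusion holds if every \(\bPi^1_2\) set is strategically Ramsey over some countable field with more than two elements.
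\end{Theorem}

\begin{Theorem} \label{upper}
After the L\'evy collapse of an inaccessible cardinal, every set definable from ordinals and reals is weakly Ramsey (in every Banach space with a basis) and strategically Ramsey (over every countable field). In the \(L(\mathbb{R})\) of this extension, all sets have these properties.
\end{Theorem}

So each of the following is equiconsistent with ZFC + ``there is an inaccessible cardinal'':
\begin{itemize}
\item ZFC + ``in \(\ell_2\), every \(\bPi^1_2\) set is weakly Ramsey'';
\item ZFC + ``in every Banach space with a basis, every projective set is weakly Ramsey'';
\item ZF + DC + ``in every Banach space with a basis, every set is weakly Ramsey''.
\end{itemize}
Since Martin's Axiom with \(\neg\)CH is consistent with \(\omega_1^L = \omega_1\), Theorem \ref{lower} fails with \(\bSigma^1_2\) in place of \(\bPi^1_2\).

The same method applies to three dichotomies for dominating sets of reals (Definition \ref{DichDef}), which come from \cite{Spinas, BHS, GRSS}. For \(\bSigma^1_2\) sets they need no large cardinal (see \cite{BrendleLowe}). Brendle, Hjorth, and Spinas \cite{BHS} obtained the first of them, \(u\)-regularity, for all projective sets from an inaccessible. That inaccessible cannot be removed.

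\begin{Theorem} \label{dich}
For each of the three dichotomies, the following are equiconsistent with ZFC + ``there is an inaccessible cardinal'': ZFC + the dichotomy for \(\bPi^1_2\) sets; ZFC + the dichotomy for projective sets; ZF + DC + the dichotomy for all sets.
\end{Theorem}

Robinson \cite{Robinson} measures dominating reals by ordinal ranks. That method has two parts. The first is an argument of Hjorth, in which finite trees of bounded descending sequences turn a dominating real into a bound on ordinals. The second is a transfinite derivative of a binary relation. We use the same finite trees for the lower bound, where a winning strategy will yield a countable bound on \(\omega_1^{L[a]}\). Our upper bound also involves a derivative, of a different relation. Borrowed ideas are credited where they appear.

Section 2 collects definitions and known results. Section 3 proves a result about continuous choices of dominating reals (Theorem \ref{SelectorTheorem}), which gives the lower bounds (Corollaries \ref{GowersLower} and \ref{DichLower}). Section 4 proves a dichotomy in Solovay's model (Theorem \ref{TreeTheorem}), which gives the upper bounds (Corollaries \ref{StrategicUpper}, \ref{WeakUpper}, and \ref{DichUpper}). Section 5 asks what remains.

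\section{Preliminaries}
General set-theoretic notation follows \cite{Jech}. For a tree \(T\), we write \([T]\) for its set of infinite branches, and \(\suc_T(s)\) for \(\{y : s \cat y \in T\}\). For \(f, g \in \Baire\), we write \(f \leq g\) for the pointwise order, and \(f \leq^* g\) (``\(g\) dominates \(f\)'') if \(f(n) \leq g(n)\) for all but finitely many \(n\). A real dominates a class if it dominates every element of \(\Baire\) in that class.

\begin{Definition}
We say that \(\omega_1\) is {\normalfont inaccessible to reals} if \(\omega_1^{L[a]} < \omega_1\) for every real \(a\).
\end{Definition}

In ZF + DC, this implies that \(\omega_1\) is an inaccessible cardinal in \(L\).

We work in two settings. In the \textit{Banach setting}, \(X\) is an infinite-dimensional real Banach space with a normalized Schauder basis \(\langle e_i : i \in \omega \rangle\). We regard \(X\) as the completion of the rational span of the basis, so that it is coded by a real. In the \textit{countable setting}, \(E\) is a vector space over a finite or countably infinite field, with an algebraic basis \(\langle e_i : i \in \omega \rangle\). We give \(E\) the discrete topology.

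\begin{Definition}
The {\normalfont support} \(\supp(x)\) of a vector is the set of indices of its nonzero coordinates. We write \(x < y\) if \(\max \supp(x) < \min \supp(y)\). A {\normalfont block sequence} is a sequence \(y_0 < y_1 < \cdots\) of nonzero, finitely supported vectors. The span of an infinite block sequence (the closed span, in the Banach setting) is a {\normalfont block subspace}.

For block subspaces, \(Z \leq Y\) means \(Z \subseteq Y\). We let \(Y/k\) be the block subspace of vectors in \(Y\) whose support lies above \(k\), and \(Z \leq^* Y\) means that \(Z/k \leq Y\) for some \(k\).

In the Banach setting, \([Y]\) is the set of infinite normalized block sequences in \(Y\), with the product of the norm topologies. For \(\sigma \subseteq [X]\) and a sequence \(\Delta = \langle \delta_n : n \in \omega \rangle\) of positive reals, let
\[ \sigma_{\Delta} := \{y \in [X] : \exists z \in \sigma \ \forall n \ \|y_n - z_n\| \leq \delta_n\}. \]
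\end{Definition}

\begin{Definition} \label{RamseyDef}
In round \(n\) of {\normalfont Gowers's game} \(\mathcal{G}_Z\), player I plays a block subspace \(Y_n \leq Z\), and player II plays a nonzero vector \(y_n \in Y_n\). The outcome is \(\langle y_n : n \in \omega \rangle\). In the Banach setting, II must play a normalized block sequence. The {\normalfont asymptotic game} \(\mathcal{F}_Z\) is the same, except that I plays integers \(k_n\), and \(Y_n := Z/k_n\).

A set \(\sigma \subseteq [X]\) is {\normalfont weakly Ramsey} if for each block subspace \(Y\) and each \(\Delta\), there is \(Z \leq Y\) such that either \([Z] \cap \sigma = \emptyset\), or II has a strategy in \(\mathcal{G}_Z\) to play into \(\sigma_{\Delta}\).

A set \(A \subseteq E^{\omega}\) is {\normalfont strategically Ramsey} if for each block subspace \(Y\), there is \(Z \leq Y\) such that either I has a strategy in \(\mathcal{F}_Z\) to play outside \(A\), or II has a strategy in \(\mathcal{G}_Z\) to play into \(A\).
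\end{Definition}

A Banach space is \textit{\(c_0\)-saturated} if \(c_0\) embeds in each of its closed infinite-dimensional subspaces. Corollary \ref{GowersLower} needs the following consequence of the work of Milman and of Odell and Schlumprecht \cite{OS}. This formulation is from the introduction of \cite{deRancourt}.

\begin{Fact} \label{Distortion}
Suppose \(X\) is not \(c_0\)-saturated. Then there are a block subspace \(Y\), a set \(S\) of unit vectors, and \(\varepsilon > 0\) such that every \(Z \leq Y\) contains both a vector in \(S\) and a unit vector at distance at least \(\varepsilon\) from \(S\).
\end{Fact}

Next come the dichotomies of Theorem \ref{dich}.

\begin{Definition} \label{DichDef}
A set \(A \subseteq \Baire\) is {\normalfont dominating} if each \(h \in \Baire\) is dominated by a member of \(A\). It is {\normalfont strongly dominating} if for each \(h \in \Baire\), some \(x \in A\) satisfies \(x(k) > h(x(k-1))\) for all but finitely many \(k\).

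A tree on \(\omega\) is {\normalfont superperfect} if each node extends to a splitting node, and each splitting node has infinitely many immediate successors. A superperfect tree is {\normalfont uniform} if for each splitting node \(s\), the next splitting nodes above \(s\) all have the same length. It is a {\normalfont Laver tree} if all nodes extending the first splitting node are splitting. The three dichotomies are:
\begin{enumerate}
\item[(D1)] if \(A\) is dominating, then \([T] \subseteq A\) for some uniform tree \(T\) ({\normalfont \(u\)-regularity});
\item[(D2)] if \(A\) is dominating, then \(A\) has a closed dominating subset;
\item[(D3)] if \(A\) is strongly dominating, then \([T] \subseteq A\) for some Laver tree \(T\) ({\normalfont \(\ell\)-regularity}).
\end{enumerate}
\end{Definition}

Corollaries \ref{DichLower} and \ref{DichUpper} rely on theorems of Spinas \cite{Spinas} and of Brendle, Hjorth, and Spinas \cite{BHS}:

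\begin{Fact} \label{Analytic}
Every analytic set satisfies (D1) and (D2).
\end{Fact}

Section 3 is carried out in ZF + DC. It uses Fact \ref{Distortion} for a space coded by a real \(a\), and Fact \ref{Analytic} for a closed set coded by a real \(a\). In these cases the facts transfer from \(L[a]\) by Shoenfield absoluteness.

Let \(WO\) be the set of reals that code well-orders, and let \(|w|\) be the order type coded by \(w \in WO\). Theorem \ref{SelectorTheorem} needs the Boundedness Theorem (see \cite{Jech}):

\begin{Fact} \label{Boundedness}
If \(B \subseteq WO\) is analytic, then \(\sup\{|w| : w \in B\} < \omega_1\).
\end{Fact}

Section 4 rests on Solovay's analysis of the L\'evy collapse \cite{Solovay}. Let \(\kappa\) be inaccessible, and let \(G\) be \(\Col(\omega, {<}\kappa)\)-generic over \(V\). A \textit{small model} is a model \(V[H]\), where \(H \in V[G]\) is generic over \(V\) for a forcing of size less than \(\kappa\).

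\begin{Fact} \label{SolovayFact}
Let \(M\) be a small model.
\begin{enumerate}
\item \(\kappa\) is inaccessible in \(M\), and each set of size less than \(\kappa\) in \(M\) is countable in \(V[G]\).
\item If \(\mathbb{Q} \in M\) has size less than \(\kappa\) in \(M\), then \(V[G]\) contains filters \(H\) that are \(\mathbb{Q}\)-generic over \(M\), and each such \(M[H]\) is small. Every real of \(V[G]\) lies in such a model \(M[H]\), for some \(\mathbb{Q}\).
\item For each formula \(\varphi\) there is a formula \(\psi\), not depending on \(M\), such that for all \(p \in M\): \(V[G] \models \varphi(p)\) if and only if \(M \models \psi(p, \kappa)\).
\end{enumerate}
\end{Fact}

\section{Continuous selectors}
All of our lower bounds pass through the following notion.

\begin{Definition}
A relation \(R \subseteq \Baire \times \Baire\) is {\normalfont cofinal} if for each \(g \in \Baire\), there is \((f, w) \in R\) with \(g \leq f\). A {\normalfont selector} for \(R\) is a continuous map \(t \mapsto (f_t, w_t)\) from \(\Baire\) into \(R\) such that \(t \leq^* f_t\) for every \(t\).
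\end{Definition}

\begin{Theorem} \label{SelectorTheorem}
If every cofinal \(\bPi^1_2\) relation has a selector, then \(\omega_1\) is inaccessible to reals.
\end{Theorem}

\begin{proof}
We begin by finding dominating reals.

\begin{Claim1}
For each real \(b\), some real dominates \(L[b]\).
\end{Claim1}

\noindent \textit{Proof of Claim 1.} Suppose not. The relation
\[ \{(f, w) : w \in WO \text{ and } f \text{ does not dominate } L_{|w|}[b]\} \]
is \(\bPi^1_1\). It is cofinal, because every \(g\) fails to dominate some real of \(L[b]\), and that real lies in \(L_{\alpha}[b]\) for a countable \(\alpha\). Let \(t \mapsto (f_t, w_t)\) be a selector. By Fact \ref{Boundedness}, there is \(\gamma < \omega_1\) with \(|w_t| \leq \gamma\) for all \(t\). Choose \(t\) dominating the countable set \(L_{\gamma}[b]\). Then \(f_t\) dominates \(L_{|w_t|}[b]\), which is impossible. \hfill \qedsymbol

\medskip

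Let \(\prec\) be a well-order of \(\omega\), let \(f \in \Baire\), and let \(n \in \omega\). Consider the tree
\[ T^n_{\prec}(f) := \{v \in \omega^{<\omega} : v \text{ is strictly \(\prec\)-decreasing, and } v(k) \leq f(n + k) \text{ for all } k < |v|\}. \]
It is finitely branching and has no infinite branch, so it is finite by K\H{o}nig's Lemma. Let \(h_{\prec, f}(n)\) be the greatest length of one of its nodes. The function \(h_{\prec, f}\) is arithmetical in \(\prec\) and \(f\).

\begin{Claim2}
Let \(t \mapsto (f_t, d_t)\) be a continuous map from \(\Baire\) to \(\Baire \times \Baire\), with \(t \leq^* f_t\) for all \(t\). Then there is \(\rho < \omega_1\) such that for each well-order \(\prec\) of \(\omega\) of type at least \(\omega + \rho\), there is \(t\) for which \(d_t\) does not dominate \(h_{\prec, f_t}\).
\end{Claim2}

\noindent \textit{Proof of Claim 2.} For \(s \in \omega^{<\omega}\), let
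\[ S_s := \{u \in \omega^{<\omega} : \text{the map } t \mapsto d_t(|s|) \text{ is not constant on } \{t : s \cat u \subseteq t\}\}. \]
This is a tree (possibly empty), and by continuity it has no infinite branch. Let \(\rk_s : S_s \rightarrow \omega_1\) be its rank function. Choose \(\rho < \omega_1\) strictly above all values of all the functions \(\rk_s\).

Let \(\prec\) have type at least \(\omega + \rho\). For \(\alpha < \omega + \rho\), let \(e(\alpha)\) be the integer in position \(\alpha\) of \(\prec\).

Given \(s\), we build a sequence \(v_s\) as follows. Start with \(u := \emptyset\). As long as \(u \in S_s\), replace \(u\) by \(u \cat e(\omega + \rk_s(u))\). The ranks decrease, so we eventually reach some \(u \notin S_s\). This \(u\) is strictly \(\prec\)-decreasing, and its entries occupy infinite positions in \(\prec\). Since \(u \notin S_s\), there is \(m\) such that \(d_t(|s|) = m\) for all \(t \supseteq s \cat u\). Put
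\[ v_s := u \cat \langle e(m), e(m-1), \dots, e(0) \rangle. \]
Then \(v_s\) is nonempty and strictly \(\prec\)-decreasing, and \(|v_s| > d_t(|s|)\) for all \(t \supseteq s \cat v_s\).

Now let \(s_0 := \emptyset\), let \(s_{i+1} := s_i \cat v_{s_i}\), and let \(t := \bigcup_i s_i\). Write \(n_i := |s_i|\). Since \(t \leq^* f_t\), for all sufficiently large \(i\) and all \(k < |v_{s_i}|\) we have
\[ v_{s_i}(k) = t(n_i + k) \leq f_t(n_i + k). \]
For these \(i\), the sequence \(v_{s_i}\) belongs to \(T^{n_i}_{\prec}(f_t)\). Hence \(h_{\prec, f_t}(n_i) \geq |v_{s_i}| > d_t(n_i)\). \hfill \qedsymbol

\medskip

Fix a real \(a\). The relation \(\{(f, d) : d \text{ dominates } L[a, f]\}\) is \(\bPi^1_2\), and it is cofinal by Claim 1. Let \(t \mapsto (f_t, d_t)\) be a selector for it, and let \(\rho\) be given by Claim 2. If \(\prec\) is a well-order of \(\omega\) that belongs to \(L[a]\), then for every \(t\) we have \(h_{\prec, f_t} \in L[a, f_t]\), so \(d_t\) dominates \(h_{\prec, f_t}\). Thus every such well-order has type less than \(\omega + \rho\). It follows that \(\omega_1^{L[a]} \leq \omega + \rho < \omega_1\).
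\end{proof}

Versions of Claim 1 are known; compare \cite[Section 4]{BrendleLowe} and \cite{Miller}. In Claim 2, the trees \(T^n_{\prec}(f)\) are a shifted form of the trees in Hjorth's argument, as presented in \cite{Robinson}. There the dominating real bounds a branch arising from an ill-founded order. Here it bounds the heights arising from a well-founded one. Related arguments show that Laver and Mathias forcing make \(\mathfrak{d} = \omega_1\), and that \(\bSigma^1_4\) absoluteness for Mathias forcing makes \(\omega_1\) inaccessible in \(L\) \cite{Brendle, HalbeisenJudah}.

For the applications, let \(\mathcal{C}\) be the set of \(c \in 2^{\omega}\) with infinitely many \(1\)'s. Fix a homeomorphism \(c \mapsto (f^c, w^c)\) from \(\mathcal{C}\) onto \(\Baire \times \Baire\). We will write \(c\) into a block sequence using two sets that meet every block subspace, a device taken from \cite{LopezAbad, Rosendal}.

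\begin{Corollary} \label{GowersLower}
Each of the following implies that \(\omega_1\) is inaccessible to reals.
\begin{enumerate}
\item For some \(X\) that is not \(c_0\)-saturated, every \(\bPi^1_2\) subset of \([X]\) is weakly Ramsey.
\item For some \(E\) over a field with more than two elements, every \(\bPi^1_2\) subset of \(E^{\omega}\) is strategically Ramsey.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let \(R\) be a cofinal \(\bPi^1_2\) relation. By Theorem \ref{SelectorTheorem}, it is enough to find a selector for \(R\).

Assume (1). Take \(Y\), \(S\), and \(\varepsilon\) from Fact \ref{Distortion}. Let \(C_0\) be the set of unit vectors at distance less than \(\varepsilon/3\) from \(S\), and let \(C_1\) be the set of those at distance more than \(2\varepsilon/3\). These sets are open in the unit sphere, so every \(Z \leq Y\) has a finitely supported vector in each of them. Also \(\dist(C_0, C_1) \geq \varepsilon/3\).

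Let \(\sigma\) be the set of \(z \in [X]\) for which there is a (necessarily unique) \(c \in \mathcal{C}\) such that
\begin{equation} \tag{\(*\)}
(f^c, w^c) \in R, \quad \text{and for all } n, \quad z_n \in C_{c(n)} \ \text{ and } \ \max \supp(z_n) \leq f^c(n).
\end{equation}
Since \(c\) is a Borel function of \(z\) with Borel domain, \(\sigma\) is \(\bPi^1_2\).

We check that \([Z] \cap \sigma \neq \emptyset\) for each \(Z \leq Y\). Recursively choose finitely supported vectors \(u^0_n \in Z \cap C_0\) and \(u^1_n \in Z \cap C_1\), with supports above those of all \(u^i_m\) for \(m < n\). Let \(g(n)\) bound the supports of \(u^0_n\) and \(u^1_n\). As \(R\) is cofinal, there is \(c \in \mathcal{C}\) with \((f^c, w^c) \in R\) and \(g \leq f^c\). Then \(\langle u^{c(n)}_n : n \in \omega \rangle \in [Z] \cap \sigma\).

Let \(K\) be the basis constant of \(X\). Choose \(0 < \delta < \min\{\varepsilon/6, 1/K\}\), and let \(\Delta\) be constantly \(\delta\). By (1), there is \(Z \leq Y\) such that II has a strategy in \(\mathcal{G}_Z\) to play into \(\sigma_{\Delta}\). For \(t \in \Baire\), let \(y^t\) be the outcome when II follows this strategy and I plays \(Z/t(n)\) in round \(n\). The vector \(y^t_n\) depends only on \(t \res (n+1)\).

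Given \(t\), take \(z \in \sigma\) with \(\|z_n - y^t_n\| \leq \delta\) for all \(n\), and let \(c_t\) witness \((*)\) for \(z\). Then \(c_t(n)\) is the unique \(i\) with \(\dist(y^t_n, C_i) \leq \delta\). So \(c_t\) does not depend on the choice of \(z\), and \(t \mapsto c_t\) is continuous.

We cannot have \(z_n < y^t_n\). Otherwise a basis projection would send \(z_n - y^t_n\) to \(z_n\), giving \(1 \leq K\delta\). Therefore
\[ t(n) < \min \supp(y^t_n) \leq \max \supp(z_n) \leq f^{c_t}(n). \]
So \(t \mapsto (f^{c_t}, w^{c_t})\) is a selector for \(R\).

Now assume (2). Let \(C_0\) be the set of nonzero vectors whose first nonzero coordinate is \(1\), and let \(C_1\) be the set of all other nonzero vectors. Since the field has more than two elements, every block subspace meets both. Let \(A \subseteq E^{\omega}\) be the set of block sequences \(z\) that satisfy \((*)\) for some \(c \in \mathcal{C}\).

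For no \(Z\) does I have a strategy in \(\mathcal{F}_Z\) to play outside \(A\). Indeed, given a strategy, choose \(u^0_n\) and \(u^1_n\) as before, but also above its responses to each of the \(2^n\) sequences \(\langle u^{i_0}_0, \dots, u^{i_{n-1}}_{n-1} \rangle\). The resulting member of \(A\) is then an outcome consistent with the strategy.

So II has a strategy in some \(\mathcal{G}_Z\) to play into \(A\). Define \(y^t\) as before, and let \(c_t\) witness \((*)\) for \(y^t\) itself. Again \(t \mapsto (f^{c_t}, w^{c_t})\) is a selector.
\end{proof}

Some sources define ``weakly Ramsey'' by requiring the condition only for \(Y = X\). This does not affect the equiconsistencies in the introduction. In \(\ell_2\), every normalized block sequence is isometrically equivalent to the basis, so we may take \(Y = X\) in the proof above.

\begin{Corollary} \label{DichLower}
If one of (D1), (D2), (D3) holds for all \(\bPi^1_2\) sets, then \(\omega_1\) is inaccessible to reals.
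\end{Corollary}

\begin{proof}
Let \(R\) be a cofinal \(\bPi^1_2\) relation. For \(x \in \Baire\), let \(c(x)(n) := x(n) \bmod 2\). Let \(A\) be the \(\bPi^1_2\) set of strictly increasing \(x\) such that \(c(x) \in \mathcal{C}\), \((f^{c(x)}, w^{c(x)}) \in R\), and \(x \leq f^{c(x)}\).

The set \(A\) is both dominating and strongly dominating. To see this, let \(h \in \Baire\). Choose a strictly increasing \(g \geq h\), with even values, such that \(g(n+1)\) always exceeds \(h(g(n))\) and \(h(g(n)+1)\). Choose \(c \in \mathcal{C}\) with \((f^c, w^c) \in R\) and \(g + 1 \leq f^c\). Then \(x := g + c\) belongs to \(A\), and it satisfies \(h \leq x\) and \(x(n+1) > h(x(n))\) for all \(n\).

Each of the three hypotheses now gives a uniform tree \(T\) with \([T] \subseteq A\). For (D2) this follows from Fact \ref{Analytic}, and for (D3) it holds because Laver trees are uniform.

Given \(t \in \Baire\), define splitting nodes \(s_0 \subsetneq s_1 \subsetneq \cdots\) of \(T\). Let \(s_0\) be the first splitting node. Suppose that the next splitting nodes above \(s_i\) have length \(l\). Among those whose entry at \(|s_i|\) is at least \(\max_{j < l} t(j)\), let \(s_{i+1}\) be the one for which that entry is least.

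The branch \(x_t := \bigcup_i s_i\) depends continuously on \(t\). Since it is increasing, \(t(j) \leq x_t(j)\) for all \(j \geq |s_0|\). So \(t \mapsto (f^{c(x_t)}, w^{c(x_t)})\) is a selector for \(R\), and Theorem \ref{SelectorTheorem} applies.
\end{proof}

\section{Solovay's model}
Throughout this section, \(\kappa\) is inaccessible and \(G\) is \(\Col(\omega, {<}\kappa)\)-generic over \(V\). We call a set \textit{definable} if it is definable in \(V[G]\) from ordinals and reals. This covers the projective sets and all sets in \(L(\mathbb{R})^{V[G]}\).

The next theorem extends a dichotomy that Miller \cite{Miller} proved for analytic sets. As in the usual unfolding arguments, we attach witnesses to finite sequences; here the witnesses are forcing conditions. For the applications, it matters that the branching sets in (a) belong to the small model.

\begin{Theorem} \label{TreeTheorem}
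Let \(M\) be a small model. In \(M\), let \(\U\) be a proper filter on a countable set \(E\). Call \(B \subseteq E\) {\normalfont positive} if \(B \in M\) and \(B\) meets every member of \(\U\). Suppose \(A \subseteq E^{\omega}\) is definable in \(V[G]\) from parameters in \(M\). Then in \(V[G]\) there is a nonempty tree \(T \subseteq E^{<\omega}\) such that either
\begin{enumerate}
\item[(a)] \([T] \subseteq A\), and \(\suc_T(s)\) is positive for every \(s \in T\); or
\item[(b)] \([T] \cap A = \emptyset\), and \(\suc_T(s) \in \U\) for every \(s \in T\).
\end{enumerate}
\end{Theorem}

\begin{proof}
By Fact \ref{SolovayFact}, there is a formula \(\psi\), with parameters in \(M\), such that for every small \(N \supseteq M\) and every \(z \in E^{\omega} \cap N\), we have \(z \in A\) if and only if \(N \models \psi(z)\).

Work in \(M\). Given \(O \subseteq E^{<\omega}\), define recursively
\[ O_{\alpha} := \Big\{s \in E^{<\omega} : \{y : s \cat y \in O \cup \textstyle\bigcup_{\beta < \alpha} O_{\beta}\} \text{ is positive}\Big\}, \]
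and let \(O^+ := \bigcup_{\alpha} O_{\alpha}\). If \(s \notin O^+\), then \(\{y : s \cat y \in O \cup O^+\}\) is not positive, so its complement
\[ B_O(s) := \{y : s \cat y \notin O \cup O^+\} \]
belongs to \(\U\). If \(s \in O^+\), put \(B_O(s) := E\). We record two properties, both of which remain true in \(V[G]\).

\begin{enumerate}
\item[(i)] If \(s \in O^+\), then there is a well-founded tree with root \(s\) whose terminal nodes are proper extensions of \(s\) that lie in \(O\), and whose other nodes have positive successor sets. To build it, give a node of \(O_{\alpha}\) (with \(\alpha\) least) all its immediate successors in \(O \cup \bigcup_{\beta < \alpha} O_{\beta}\), and stop on reaching \(O\).
\item[(ii)] If \(z \in E^{\omega}\), \(z \res n \notin O^+\), and \(z(j) \in B_O(z \res j)\) for all \(j \geq n\), then \(z \res j \notin O \cup O^+\) for all \(j > n\). This follows by induction on \(j\).
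\end{enumerate}

Still in \(M\), let \(\mathbb{Q}\) be a forcing of size less than \(\kappa\), and let \(\tau\) be a \(\mathbb{Q}\)-name for an element of \(E^{\omega}\). We define decreasing relations \(R_{\alpha} \subseteq E^{<\omega} \times \mathbb{Q}\). Let
\[ R_0 := \{(s, q) : q \Vdash \psi(\tau) \text{ and } q \nVdash \tau \res |s| \neq \check{s}\}. \]
Given \(R_{\alpha}\), a condition \(q\), and a dense open \(D \subseteq \mathbb{Q}\), let
\[ O(\alpha, q, D) := \{s' : \exists q' \in D \ [q' \leq q \text{ and } (s', q') \in R_{\alpha}]\}. \]
Then let
\[ R_{\alpha + 1} := \{(s, q) \in R_{\alpha} : s \in O(\alpha, q, D)^+ \text{ for every dense open } D \subseteq \mathbb{Q}\}. \]
Take intersections at limits. The sequence is eventually constant, with value \(R_{\infty}(\mathbb{Q}, \tau)\).

Let \(O^* \in M\) be the set of all \(s\) such that \((s, q) \in R_{\infty}(\mathbb{Q}, \tau)\) for some \(\mathbb{Q}\), \(\tau\), and \(q\). From here on we work in \(V[G]\).

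\begin{Claim1}
If \(s \in O^*\), then there is a tree with root \(s\), all of whose nodes have positive successor sets, and all of whose branches lie in \(A\).
\end{Claim1}

\noindent \textit{Proof of Claim 1.} Take \(\mathbb{Q}\), \(\tau\), and \(q\) with \((s, q) \in R_{\infty} := R_{\infty}(\mathbb{Q}, \tau)\). List the dense open subsets of \(\mathbb{Q}\) that lie in \(M\) as \(\langle D_i : i \in \omega \rangle\).

We build the tree in layers, starting from \((s_0, q_0) := (s, q)\). Suppose that layer \(i\) starts at a node \(s_i\), labeled by a condition \(q_i\) with \((s_i, q_i) \in R_{\infty}\). Since \(R_{\infty}\) is unchanged by the derivative, (i) gives a well-founded tree with root \(s_i\), such that each terminal node \(s_{i+1}\) admits a label \(q_{i+1} \leq q_i\) with \(q_{i+1} \in D_i\) and \((s_{i+1}, q_{i+1}) \in R_{\infty}\). Choose such labels, and start layer \(i + 1\) at each terminal node.

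Every node of the resulting tree has a positive successor set. Each branch \(z\) passes through nodes \(s_0 \subsetneq s_1 \subsetneq \cdots\) with labels \(q_0 \geq q_1 \geq \cdots\), and the labels generate a filter \(H\) that is generic over \(M\).

Fix \(n\). For large \(i\), we have \(|s_i| \geq n\), and \(q_i\) decides \(\tau \res n\). Since \((s_i, q_i) \in R_0\), the value decided must be \(s_i \res n = z \res n\). So \(\tau^H = z\). As \(q \Vdash \psi(\tau)\) and \(M[H]\) is small, \(z \in A\). \hfill \qedsymbol

\medskip

Call \(z \in E^{\omega}\) \textit{fast} if for each function \(B : E^{<\omega} \rightarrow \U\) in \(M\), we have \(z(j) \in B(z \res j)\) for all but finitely many \(j\).

\begin{Claim2}
Every fast \(z \in A\) has an initial segment in \(O^*\).
\end{Claim2}

\noindent \textit{Proof of Claim 2.} By Fact \ref{SolovayFact}, write \(z = \tau^H\), where \(H\) is generic over \(M\) for a forcing \(\mathbb{Q}\) of size less than \(\kappa\). We use the relations \(R_{\alpha}\) associated with \(\mathbb{Q}\) and \(\tau\). The set \(H_0 := \{q \in H : q \Vdash \psi(\tau)\}\) is nonempty, and \((z \res n, q) \in R_0\) for all \(q \in H_0\) and all \(n\). Suppose that none of these pairs belongs to \(R_{\infty}\).

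In \(M\), do the following for each \((s, q) \in R_0 \setminus R_{\infty}\). Let \(\alpha(s, q)\) be the unique \(\alpha\) with \((s, q) \in R_{\alpha} \setminus R_{\alpha + 1}\). Choose a dense open set \(D(s, q)\) so that
\[ s \notin O(s, q)^+, \quad \text{where } O(s, q) := O(\alpha(s, q), q, D(s, q)). \]
Then for \(q \in \mathbb{Q}\) and \(s' \in E^{<\omega}\), let
\[ B_q(s') := \bigcap \{B_{O(s, q)}(s') : s \subseteq s' \text{ and } (s, q) \in R_0 \setminus R_{\infty}\}, \]
an empty intersection being \(E\). These intersections are finite, so each \(B_q\) is a function in \(M\) with values in \(\U\). Since \(z\) is fast, for each \(q \in H_0\) there is \(n_q\) such that \(z(j) \in B_q(z \res j)\) for all \(j \geq n_q\).

Among all pairs \((n, q)\) with \(q \in H_0\) and \(n \geq n_q\), choose one that minimizes \(\alpha := \alpha(z \res n, q)\). By (ii), we have \(z \res j \notin O(z \res n, q)\) for all \(j > n\). By genericity there is \(q' \leq q\) in \(H \cap D(z \res n, q)\), and then \(q' \in H_0\). Take \(j > \max\{n, n_{q'}\}\).

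If \((z \res j, q')\) were in \(R_{\alpha}\), then \(q'\) would witness \(z \res j \in O(z \res n, q)\). So \((z \res j, q') \notin R_{\alpha}\), that is, \(\alpha(z \res j, q') < \alpha\). This contradicts the minimality of \(\alpha\). \hfill \qedsymbol

\medskip

If \(\emptyset \in O^*\), then Claim 1 gives (a). If \(\emptyset \in (O^*)^+\), then we get (a) by taking the tree from (i) and applying Claim 1 at its terminal nodes.

Suppose that neither holds. List the functions from \(E^{<\omega}\) to \(\U\) that lie in \(M\) as \(\langle B^i : i \in \omega \rangle\). Let \(T\) be the tree with root \(\emptyset\) and
\[ \suc_T(s) := B_{O^*}(s) \cap \bigcap_{i \leq |s|} B^i(s) \in \U. \]
Every branch of \(T\) is fast, and by (ii) it has no initial segment in \(O^*\). So by Claim 2 it lies outside \(A\), and (b) holds.
\end{proof}

To apply the theorem to block subspaces, we take \(\U\) to be generic, as Mathias \cite{Mathias} did for infinite sets of integers and Smythe \cite{Smythe} did for block sequences.

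\begin{Corollary} \label{StrategicUpper}
In \(V[G]\), for each vector space \(E\) as in the countable setting, every definable \(A \subseteq E^{\omega}\) is strategically Ramsey.
\end{Corollary}

\begin{proof}
We may assume that the underlying set of the field is a subset of \(\omega\), and that \(E\) consists of the finitely supported sequences of scalars. Let \(Y\) be a block subspace. Choose a small model \(M_0\) that contains the field, \(Y\), and the parameters defining \(A\).

In \(M_0\), let \(\mathbb{P}\) be the set of block subspaces of \(Y\), ordered by \(\leq^*\). This forcing is \(\sigma\)-closed and has size less than \(\kappa\). Let \(U \in V[G]\) be \(\mathbb{P}\)-generic over \(M_0\). Then \(M := M_0[U]\) is small, and it has the same subsets of \(E\) as \(M_0\). In \(M\), let \(\U\) be the filter on \(E\) generated by the sets \((Z/k) \setminus \{0\}\), for \(Z \in U\) and \(k \in \omega\). It is proper because \(U\) is directed.

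In \(V[G]\), the set \(U\) is countable and directed. So we can diagonalize to get \(Z^* \leq Y\) with \(Z^* \leq^* Z\) for all \(Z \in U\). Let \(T\) be given by Theorem \ref{TreeTheorem}.

Suppose that (b) holds. Each member of \(\U\) includes \((Z^*/k) \setminus \{0\}\) for some \(k\). So in \(\mathcal{F}_{Z^*}\), player I can keep the play inside \(T\), and the outcome lies outside \(A\).

Suppose that (a) holds. It suffices to show that each positive \(B\) contains a nonzero vector of each block subspace of \(Z^*\) in \(V[G]\). For then II can keep the play of \(\mathcal{G}_{Z^*}\) inside \(T\), by always playing the first suitable vector in a fixed enumeration of \(E\).

Let \(B\) be positive. We may assume that \(0 \notin B\), and we know that \(B \in M_0\). In \(M_0\), there are densely many \(Z \in \mathbb{P}\) such that either \(Z \cap B = \emptyset\), or every block subspace of \(Z\) meets \(B\). Take such a \(Z\) in \(U\). Since \(B\) is positive, the second alternative holds. It says that the tree of finite block sequences in \(Z\) whose span misses \(B\) is well-founded, so it remains true in \(V[G]\). Finally, each block subspace \(W \leq Z^*\) satisfies \(W/k \leq Z\) for some \(k\), so \(W\) meets \(B\).
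\end{proof}

The passage to Banach spaces is Rosendal's approximation argument \cite{Rosendal}. We give it in full, to make clear that it preserves definability.

\begin{Corollary} \label{WeakUpper}
In \(V[G]\), for each Banach space \(X\) with a basis, every definable \(\sigma \subseteq [X]\) is weakly Ramsey.
\end{Corollary}

\begin{proof}
Let \(Y\) and \(\Delta\) be given. We may assume that \(\Delta\) is decreasing. Let \(E\) be the rational span of a normalized block sequence spanning \(Y\), and use that sequence as the basis of \(E\). Write \(\hat{v} := v/\|v\|\). Let \(A\) be the definable set of block sequences \(\langle v_n : n \in \omega \rangle\) in \(E\) such that \(\langle \hat{v}_n : n \in \omega \rangle \in \sigma_{\Delta/2}\). Apply Corollary \ref{StrategicUpper} to get a block subspace \(Z\) of \(E\), and let \(\overline{Z} \leq Y\) be its closure.

First suppose that II has a strategy in \(\mathcal{G}_Z\) to play into \(A\). We turn it into a strategy in \(\mathcal{G}_{\overline{Z}}\). Let \(K\) be the basis constant of \(X\). Suppose that in round \(n\), player I plays the subspace spanned by a normalized block sequence \(\langle w_i : i \in \omega \rangle\). Discarding finitely many terms, assume that \(w_0\) lies above II's earlier moves. Let \(w_i'\) be the first vector of \(Z\), in a fixed enumeration, that has the same support as \(w_i\) and satisfies
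\[ \|w_i - w_i'\| \leq 2^{-i-1} \delta_n / (8K). \]
Give the rational span of the \(w_i'\) to the strategy for \(\mathcal{G}_Z\), and let \(v_n = \sum_i r_i w_i'\) be its answer. Put \(u_n := \sum_i r_i w_i\), and let II play \(\hat{u}_n\).

Since \(|r_i| \leq 2K\|u_n\|\), we have \(\|u_n - v_n\| \leq \delta_n \|u_n\|/4\). Hence \(\|\hat{u}_n - \hat{v}_n\| \leq \delta_n/2\). As \(\langle v_n : n \in \omega \rangle \in A\), the outcome lies in \(\sigma_{\Delta}\).

Now suppose that I has a strategy in \(\mathcal{F}_Z\) to play outside \(A\). View it as a function \(k : E^{<\omega} \rightarrow \omega\) of II's earlier moves. Recursively choose terms \(w_0 < w_1 < \cdots\) of a block sequence spanning \(Z\), and finite sets \(N_j \subseteq Z \setminus \{0\}\), so that:
\begin{itemize}
\item \(w_j \in Z/k(s)\) for each of the finitely many block sequences \(s\) (including the empty one) with terms in \(\bigcup_{i < j} N_i\);
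\item for each unit vector \(u\) in the real span of \(w_0, \dots, w_j\), some \(v \in N_j\) has the same support as \(u\) and satisfies \(\|u - \hat{v}\| \leq \delta_j/2\).
\end{itemize}
The sets \(N_j\) exist because only finitely many supports occur, and the unit vectors with a given support form a totally bounded set.

Let \(W\) be the closed span of the \(w_j\), and let \(u \in [W]\). Let \(j_n \geq n\) be the largest \(j\) such that \(w_j\) occurs in \(u_n\), and choose \(v_n \in N_{j_n}\) for \(u_n\) as above. For \(n > 0\), the vector \(v_n\) is a combination of vectors \(w_j\) with \(j > j_{n-1}\). So \(v_n \in Z/k(\langle v_0, \dots, v_{n-1} \rangle)\) for every \(n\).

Thus \(\langle v_n : n \in \omega \rangle\) is consistent with I's strategy, and lies outside \(A\). Since \(\|u_n - \hat{v}_n\| \leq \delta_n/2\) for all \(n\), it follows that \(u \notin \sigma\). So \([W] \cap \sigma = \emptyset\).
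\end{proof}

In the next corollary, the case of (D1) for projective sets is due to Brendle, Hjorth, and Spinas \cite{BHS}.

\begin{Corollary} \label{DichUpper}
In \(V[G]\), every definable \(A \subseteq \Baire\) satisfies (D1), (D2), and (D3).
\end{Corollary}

\begin{proof}
For each \(s \in \omega^{<\omega}\), apply Theorem \ref{TreeTheorem} to \(\{z : s \cat z \in A\}\) and the filter of cofinite subsets of \(\omega\). Call the resulting tree \(T_s\). If (a) holds for some \(s\), then \(A\) contains the branches of a Laver tree.

Otherwise, for each \(m\), choose \(h(m) \geq m\) so that \(u \cat i \in T_s\) whenever \(i > h(m)\), \(u \in T_s\), and \(s \cat u\) has length at most \(2m\) and entries at most \(m\). Suppose that \(x(k) > h(x(k-1))\) for all large \(k\). Then \(x\) is eventually strictly increasing. So there is \(k_0\) such that for all \(k \geq k_0\), we have \(x(k) > h(x(k-1))\), and \(x \res k\) has length at most \(2x(k-1)\) and entries at most \(x(k-1)\). With \(s := x \res k_0\), it follows that \(x = s \cat z\) for some \(z \in [T_s]\). Hence \(x \notin A\). So \(A\) is not strongly dominating, and (D3) is proved.

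Because (D3) holds for all definable sets, the proof of Corollary \ref{DichLower} gives a selector for every definable cofinal relation. If \(A\) is dominating, then \(\{(f, x) : x \in A \text{ and } f \leq^* x\}\) is cofinal. The second coordinates of a selector for it form an analytic dominating subset of \(A\). Now (D1) and (D2) follow from Fact \ref{Analytic}.
\end{proof}

Every subspace, tree, closed set, and strategy produced in the last three corollaries is coded by a real or defined outright from one. So in \(L(\mathbb{R})^{V[G]}\), which satisfies ZF + DC, their conclusions hold for all sets. This completes the proofs of Theorems \ref{upper} and \ref{dich}.

\section{Open problems}
Our lower bound needs two separated sets that meet every block subspace. Over the two-element field there is no such pair, by Hindman's theorem. There is none in the unit sphere of \(c_0\) either, by a theorem of Gowers (see \cite{deRancourt}).

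\begin{Question}
Suppose every projective set of normalized block sequences in \(c_0\) is weakly Ramsey. Must \(\omega_1\) be inaccessible in \(L\)? What if every projective set is strategically Ramsey over the two-element field?
\end{Question}

All the spaces covered by Theorem \ref{lower} give the same consistency strength. We do not know whether they give the same statement.

\begin{Question}
Suppose every projective set is weakly Ramsey in \(\ell_2\). Is every projective set weakly Ramsey in every Banach space with a basis?
\end{Question}

One way to a positive answer would be to derive the weak Ramsey property from principles that mention no norm.

\begin{Question}
Suppose every projective set is strategically Ramsey over the two-element field, and every cofinal projective relation has a selector. Is every projective set strategically Ramsey over \(\mathbb{Q}\)?
\end{Question}

\end{document}
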